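\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\por}{\mathsf{por}}
\newcommand{\nor}{\mathsf{nor}}
\newcommand{\ret}{\mathsf{return}}
\newcommand{\thunk}{\mathsf{thunk}}
\newcommand{\force}{\mathsf{force}}
\newcommand{\too}{\mathbin{\mathsf{to}}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\pos}{\sqsubseteq^{+}}
\newcommand{\fin}{\sqsubseteq^{f}}
\newcommand{\ctx}{\preccurlyeq}
\newcommand{\eps}{\varepsilon}

\title{Full Abstraction for Quantitative Logics of Choice Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

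\begin{document}
\maketitle

\begin{abstract}
Quantitative logics and applicative similarity are sound methods for comparing effectful programs. We determine when they are complete for the contextual preorder, in call-by-push-value with recursion and an arbitrary signature of \emph{choice operators}. These include probabilistic, demonic and angelic choice, and more generally operators that let a zero-sum game select the continuation. Similarity is fully abstract exactly when the language is deterministic, or has both probabilistic and demonic behaviour and no angelic behaviour. So full abstraction, which fails for probability and for demonic nondeterminism separately, holds for their combination, with no parallel operator added. In all other cases, no relator yields the contextual preorder. We also prove that a finitary fragment of the logic is always sound, and we determine when it is complete. In particular, it is fully abstract for the combination of all three forms of choice, where similarity is not.
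\end{abstract}

\section{Introduction}

Voorneveld \cite{V} compares effectful programs by the degree to which they satisfy the formulas of a quantitative logic. A main motivation is the combination of probability and nondeterminism, which the Boolean logic of \cite{SV} does not cover. The positive fragment of the logic induces a form of applicative similarity \cite{Abr,DGL}. This relation is a precongruence, and so is contained in the contextual preorder. The converse inclusion, \emph{full abstraction}, is not addressed in \cite{V}. It would say that whenever a formula refutes a refinement between two programs, some program context refutes it too.

The known results suggest that this converse is rare. It fails for nondeterminism \cite{Ong,Las,SV}. For probabilistic call-by-value programs, Crubill\'e and Dal Lago \cite{CD} prove that bisimilarity is contextual equivalence, but that similarity is strictly finer than the contextual preorder. The two preorders coincide once parallel disjunction is added \cite{CDSV}. Matache and Staton \cite{MS} obtain a complete logic by moving to continuation-passing style. For a call-by-push-value language with probabilistic and demonic choice, Goubault-Larrecq \cite{GL19} gives a domain model whose full abstraction requires both a parallel conditional and statistical termination testers. The operational characterisations in \cite{JSV,AB} need no such additions, but they quantify over evaluation contexts.

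This paper settles the question for every signature of choice operators. Such an operator is specified by a monotone real function that commutes with scaling and with adding constants. We compare three preorders: the preorder $\pos$ of the positive logic, which is similarity; the preorder $\fin$ of a finitary fragment of that logic; and the contextual preorder $\ctx$. Their relationship depends only on whether the operators are concave, whether they are convex, and whether they preserve the Boolean values.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c}
 & affine & demonic & angelic & mixed\\
 & \small(concave and convex) & \small(concave only) & \small(convex only) & \small(neither)\\ \hline
Boolean & ${\pos}={\fin}={\ctx}$ & ${\pos}={\fin}\subsetneq{\ctx}$ & ${\pos}\subsetneq{\fin}={\ctx}$ & ${\pos}\subsetneq{\fin}={\ctx}$\\
stochastic & ${\pos}={\fin}\subsetneq{\ctx}$ & ${\pos}={\fin}={\ctx}$ & ${\pos}\subsetneq{\fin}\subsetneq{\ctx}$ & ${\pos}\subsetneq{\fin}={\ctx}$
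\end{tabular}
\end{center}

In particular, the positive logic of \cite{V} for probability and demonic nondeterminism is fully abstract as it stands. This remains true in the presence of finitely many global variables. With angelic choice added, so that programs describe stochastic games, the finitary logic is fully abstract. In the six entries where similarity is incomplete, no other relator, and hence no other choice of leaf-monotone modalities, gives a similarity that is fully abstract.

The proof rests on three ideas.
\begin{enumerate}
\item A context need not compute a formula. It is enough to compute a small multiple of it, since scaling does not affect a comparison. If a thunk terminates with probability $p$, then demonic choice and repetition give a test with success probability close to $\min(p,a)^j$. Divided by $a^j$, this approaches the threshold $p\geq a$.
\item By a large deviation estimate, every non-convex operator simulates demonic choice, and every non-concave operator simulates angelic choice. This makes the classification exhaustive.
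\item If thunks are made to diverge with a small probability, then each type has definable approximations of the identity whose behaviour is controlled by finitely many formulas. This gives soundness of the finitary logic, which does not follow from soundness of similarity.
\end{enumerate}

Several ingredients are due to others. Context lemmas and definable projections go back to Milner \cite{Mil}, and are developed operationally in \cite{MST}. Taming a contextual distance by random divergence is Ehrhard's idea \cite{Ehr}, in the purely probabilistic case. Our three counterexamples adapt examples of Crubill\'e and Dal Lago, Plotkin \cite{Plo}, and Lassen. For the usual operators, the Boolean row is close to known results; see \cite{Las,SV}, and \cite{GL15} for angelic choice in denotational form. The main new results are the full abstraction theorems of the stochastic row, the general soundness theorem, and the classification itself.

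Section~\ref{sec:op} gives the language and its choice operators, and Section~\ref{sec:logic} the two logics. Section~\ref{sec:ctx} states the main theorem and proves a context lemma. Sections~\ref{sec:sound} and~\ref{sec:complete} prove soundness and completeness of the finitary logic. Section~\ref{sec:sim} gives the counterexamples, finishes the classification, and treats global store. Section~\ref{sec:disc} discusses what remains open.

\section{Operational semantics}\label{sec:op}

\subsection{The language}

We use simply-typed call-by-push-value \cite{Levy} with recursion, as in \cite{V}. The value types and computation types are
\[
A,B::=\U C\mid 1\mid \mathsf N\mid \textstyle\sum_{i\in I}A_i\mid A\times B,
\qquad
C::=\F A\mid A\to C\mid \textstyle\prod_{i\in I}C_i,
\]
with $I$ finite. Values $V,W$ are built from variables, $*$, zero, successor, $\thunk(M)$, injections $(i,V)$ and pairs. Computations $M,N$ are built from
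\[
\ret(V),\quad M\too x.\,N,\quad \force(V),\quad \lambda x.M,\quad M\,V,\quad \langle M_i\rangle_{i\in I},\quad M\,i,\quad \mathsf{fix}(M),\quad \op(M_1,\dots,M_r),
\]
together with $\mathsf{let}$ and pattern matching on numbers, injections and pairs. Here $\op$ ranges over a signature $\Sigma$. The typing rules are the standard ones. Terms are closed unless stated otherwise.

A \emph{stack} $S$ is a composite of frames $(-)\too x.\,N$, $(-)\,V$ and $(-)\,i$, and $S\{M\}$ is the result of plugging in $M$. The relation $\rightsquigarrow$ contracts, under any stack, a $\beta$-redex of any type or a redex $\mathsf{fix}(M)\rightsquigarrow M\,\thunk(\mathsf{fix}(M))$. A computation of type $\F A$ is thus of the form $\ret(V)$, or has a unique reduct, or is of the form $S\{\op(M_1,\dots,M_r)\}$. We write $\Omega$ for a computation that reduces forever.

Let $TX$ be the set of possibly infinite trees with nodes from $\Sigma$ and leaves from $X\cup\{\bot\}$. Each $M:\F A$ evaluates to a tree $|M|$ over the values of type $A$. We have $|\ret(V)|=V$ and $|S\{\op(M_i)_i\}|=\op(|S\{M_i\}|)_i$. Reduction preserves the tree, and an infinite reduction gives $\bot$.

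\subsection{Choice operators}

\begin{definition}
A \emph{choice function} is a monotone map $\omega:\mathbb R^r\to\mathbb R$, with $r\geq1$, such that $\omega(cx+e)=c\,\omega(x)+e$ for all reals $c\geq0$ and $e$. Here $e$ is added to every coordinate. A \emph{choice signature} is a countable set $\Sigma$ of operators of finite arity, each equipped with a choice function $\den\op$.
\end{definition}

These functions are the one-step operators of zero-sum games without running payoffs \cite{AGH}, though we do not use this fact. A choice function lies between the minimum and maximum of its arguments, and is nonexpansive for the supremum norm. It is concave if and only if it is superadditive, and convex if and only if it is subadditive.

\begin{definition}
$\Sigma$ is \emph{concave} (\emph{convex}) if every $\den\op$ is. It is \emph{affine} if it is both, \emph{demonic} if it is only concave, \emph{angelic} if it is only convex, and \emph{mixed} otherwise. It is \emph{Boolean} if every $\den\op$ maps $\{0,1\}^r$ into $\{0,1\}$, and \emph{stochastic} otherwise.
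\end{definition}

\begin{example}[Probability and nondeterminism]
Fair choice $\por$ has $\den\por(x,y)=(x+y)/2$. Nondeterministic choice $\nor$ is interpreted by $\min$ or by $\max$. These give the modalities $\E$, $\E_\Box$ and $\E_\lozenge$ of \cite{V}. The eight subsets of $\{\por,\min,\max\}$ occupy the eight entries of the table.
\end{example}

\begin{example}[Imperfect randomness]
The function $\min(\frac13x+\frac23y,\frac23x+\frac13y)$ describes a coin whose bias is chosen by an adversary. On its own, it forms a stochastic demonic signature.
\end{example}

\begin{example}[Simultaneous moves]
The value of the $2\times2$ matrix game with entries $x_1,\dots,x_4$ is a choice function. It forms a stochastic mixed signature.
\end{example}

From now on we fix a choice signature $\Sigma$. We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement, and $1_J$ for the indicator vector of a set $J$.

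\begin{lemma}\label{lem:bool}
Let $\Sigma$ be Boolean and $\omega=\den\op$. Then $[\omega(x)>a]=\omega([x_1>a],\dots,[x_r>a])$. If $\Sigma$ is concave, $\omega$ is the minimum of a nonempty set of its arguments. If $\Sigma$ is affine, $\omega$ is a projection.
\end{lemma}
\begin{proof}
Let $J=\{i\mid x_i>a\}$. If $\omega(1_J)=0$, then $x\leq a+c1_J$ for large $c$, so $\omega(x)\leq a$. If $\omega(1_J)=1$, put $l=\min_ix_i$ and $m=\min_{i\in J}x_i$. Then $x\geq l+(m-l)1_J$, so $\omega(x)\geq m>a$.

Suppose $\omega$ is concave and $\omega(1_J)=\omega(1_{J'})=1$. Then $2\leq\omega(1_J+1_{J'})\leq1+\omega(1_{J\cap J'})$. So there is a least $J$ with $\omega(1_J)=1$, and the first claim gives $\omega(x)=\min_{i\in J}x_i$. This is convex only if $J$ is a singleton.
\end{proof}

If $\Sigma$ is stochastic, fix $\op$ and $J$ with $\lambda:=\den\op(1_J)\in(0,1)$. Write $M\oplus N$ for $\op$ applied to $M$ at the positions in $J$ and to $N$ elsewhere. The corresponding function satisfies
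\begin{equation}\label{eq:coin}
x\oplus y=\lambda x+(1-\lambda)y\qquad\text{whenever }x\geq y.
\end{equation}

\subsection{Expectations}

For $t\in TX$ and a bounded function $h:X\to[0,\infty)$, let $\E(t,h)=\sup_n\E_n(t,h)$, where
\[
\E_0(t,h)=\E_n(\bot,h)=0,\qquad \E_{n+1}(x,h)=h(x),\qquad \E_{n+1}(\op(t_i)_i,h)=\den\op(\E_n(t_i,h))_i.
\]
We abbreviate $\E(|M|,h)$ to $\E(M,h)$. The map $\mu:TTX\to TX$ flattens a tree of trees.

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item $\E(t,-)$ is monotone. For $c\geq0$, $\E(t,ch)=c\,\E(t,h)$ and $\E(t,h+c)\leq\E(t,h)+c$.
\item $\E(\op(t_i)_i,h)=\den\op(\E(t_i,h))_i$, and $\E(\mu t,h)=\E(t,\E(-,h))$.
\item If $h_m\to h$ pointwise, then $\E(t,h)\leq\liminf_m\E(t,h_m)$.
\item If $\Sigma$ is concave and $h_m\to h$ pointwise with values in $[0,1]$, then $\E(t,h_m)\to\E(t,h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 holds for each $\E_n$, by induction. The first equation of item 2 follows from continuity of $\den\op$. Using it, each side of the second equation bounds the approximants of the other, by induction. Item 3 holds because $\E_n(t,h)$ is a continuous function of finitely many values of $h$.

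For item 4, concavity makes each $\E_n(t,-)$, and hence $\E(t,-)$, superadditive. Take $\eps>0$ and put $K=1/\eps$, $g=h+\eps$ and $u_m=(K+1)g-h_m\geq0$. Then
\[
\E(t,h_m)+\E(t,u_m)\leq(K+1)\,\E(t,g).
\]
The pointwise limit of $u_m$ is at least $Kg$, so $\liminf_m\E(t,u_m)\geq K\,\E(t,g)$ by item 3. Hence $\limsup_m\E(t,h_m)\leq\E(t,g)\leq\E(t,h)+\eps$.
\end{proof}

The \emph{termination value} of $P:\F1$ is $\Pr(P)=\E(P,1)$. It is the supremum of the step-indexed values given by $\Pr_0(P)=0$ and
\[
\Pr\nolimits_{n+1}(\ret(*))=1,\qquad \Pr\nolimits_{n+1}(P)=\Pr\nolimits_n(P')\ \text{ if }P\rightsquigarrow P',\qquad \Pr\nolimits_{n+1}S\{\op(M_i)_i\}=\den\op(\Pr\nolimits_nS\{M_i\})_i.
\]
For $M:\F A$, Lemma~\ref{lem:E}(2) and an induction on $n$ give, respectively,
\begin{equation}\label{eq:seq}
\Pr S\{M\}=\E(M,V\mapsto\Pr S\{\ret(V)\}),\qquad \Pr\nolimits_nS\{M\}\leq\E(M,V\mapsto\Pr\nolimits_nS\{\ret(V)\}).
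\end{equation}
In particular, running two computations of type $\F1$ in sequence multiplies their termination values.

For stochastic $\Sigma$, put $D_0=\Omega$ and $D_{n+1}=\ret(*)\oplus D_n$. By \eqref{eq:coin}, $\delta_n:=\Pr(D_n)=1-(1-\lambda)^n$. We write $\delta_n\cdot M$ for $D_n\too y.\,M$ with $y$ fresh, and $1\cdot M$ for $M$. For Boolean $\Sigma$ we put $\delta_n=1$; in this case $\Pr$ takes only the values $0$ and $1$. For any of these factors $\delta$, \eqref{eq:seq} gives
\begin{equation}\label{eq:damp}
\Pr S\{\delta\cdot M\}=\delta\Pr S\{M\},\qquad \Pr\nolimits_nS\{\delta\cdot M\}\leq\delta\Pr\nolimits_nS\{M\}.
\end{equation}

\section{Quantitative logic}\label{sec:logic}

A formula $\phi$ of a given type assigns a degree $\phi(P)\in[0,1]$ to each term $P$ of that type. The type-directed formulas of \cite{V} are interpreted by
\begin{gather*}
\{n\}(V)=[V=\overline n],\qquad (\pi_i\phi)(V_1,V_2)=\phi(V_i),\qquad \langle\phi\rangle(V)=\phi(\force(V)),\\
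(V\mapsto\phi)(M)=\phi(M\,V),\qquad (i\mapsto\phi)(M)=\phi(M\,i),\qquad \E(\phi)(M)=\E(M,\phi).
\end{gather*}
At a sum type, $(i,\phi)$ takes the value $\phi(V)$ at $(i,V)$, and $0$ at the other injections.

The \emph{positive logic} closes these constructors under constants $\kappa_a$ for $a\in[0,1]$, countable suprema and infima, and thresholds $\phi_{\geq a}=[\phi\geq a]$. The \emph{finitary logic} closes them under constants, finite suprema and infima, and strict thresholds $\phi_{>a}=[\phi>a]$. We write $P\pos Q$ if $\phi(P)\leq\phi(Q)$ for all positive formulas, and $P\fin Q$ if this holds for all finitary formulas. A strict threshold is a countable supremum of non-strict ones, so ${\pos}\subseteq{\fin}$.

A well-typed relation is \emph{structural} if related numerals are equal, related injections have the same tag and related contents, related pairs have related components, and the relation is preserved by forcing, by application to a value and by projection. A \emph{relator} $\Gamma$ sends relations $R\subseteq X\times Y$ to relations $\Gamma R\subseteq TX\times TY$, monotonically and so that
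\begin{equation}\label{eq:rel}
\Gamma((f\times g)^{-1}R)=(Tf\times Tg)^{-1}\,\Gamma R.
\end{equation}
The usual further axioms \cite{DGL} are not needed here. \emph{Applicative $\Gamma$-similarity} is the largest structural relation $R$ such that $M\,R\,N$ implies $|M|\mathrel{\Gamma R}|N|$ at all types $\F A$.

The modality $\E$ is leaf-monotone and sequential in the sense of \cite{V}, by Lemma~\ref{lem:E}(1,2). It is Scott continuous on trees, since it is monotone in the tree and each $\E_n$ inspects finitely many nodes. The following result therefore applies.

\begin{theorem}[Voorneveld {\cite[Sections 4 and 5]{V}}]\label{thm:V}
The preorder $\pos$ is the applicative similarity of the relator which relates $t$ to $r$ when $\E(t,h)\leq\E(r,\,y\mapsto\sup_{xRy}h(x))$ for all $h:X\to[0,1]$. Its open extension is preserved by all term constructors.
\end{theorem}

\begin{lemma}\label{lem:struct}
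Let $R$ be a structural preorder. Suppose that $M\,R\,N$ at a type $\F A$ implies $\E(M,h)\leq\E(N,h)$ for all $R$-monotone $h$ with values in $[0,1]$. Then $R\subseteq{\pos}$.
\end{lemma}
\begin{proof}
Every positive formula is $R$-monotone, by induction on formulas.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $\Sigma$ be concave and $X$ countable. Let $\mathcal G$ be a set of functions $X\to[0,1]$ that contains the constants and is closed under $\min$, $\max$ and strict thresholds. Write $x\leq_{\mathcal G}y$ if $g(x)\leq g(y)$ for all $g\in\mathcal G$. If $\E(t,g)\leq\E(r,g)$ for all $g\in\mathcal G$, then $\E(t,h)\leq\E(r,h)$ for all $\leq_{\mathcal G}$-monotone $h:X\to[0,1]$.
\end{lemma}
\begin{proof}
Let $Y\subseteq X$ be finite and $x\in Y$. A finite minimum of thresholds gives $\chi_x\in\mathcal G$ which is $1$ at $x$, and $0$ at every $y\in Y$ with $x\not\leq_{\mathcal G}y$. Then $\max_{x\in Y}\min(h(x),\chi_x)$ agrees with $h$ on $Y$. So $h$ is a pointwise limit of members of $\mathcal G$, and Lemma~\ref{lem:E}(4) applies.
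\end{proof}

\begin{proposition}\label{prop:concave}
If $\Sigma$ is concave, then ${\pos}={\fin}$.
\end{proposition}
\begin{proof}
The preorder $\fin$ is structural, and there are countably many terms. Apply Lemma~\ref{lem:interp} with $\mathcal G$ the finitary formulas of type $A$, and then Lemma~\ref{lem:struct}.
\end{proof}

\section{Contextual preorder}\label{sec:ctx}

\begin{definition}
A \emph{test} is a function $P\mapsto\Pr(\mathcal C[P])$ on the terms of some type, where $\mathcal C$ is a closed context of type $\F1$ with any number of holes. We write $P\ctx Q$ if $k(P)\leq k(Q)$ for all tests $k$.
\end{definition}

At a value type, the tests are the functions $V\mapsto\Pr(K[V/x])$ with $x:A\vdash K:\F1$. The preorder $\ctx$ is structural. Theorem~\ref{thm:V} gives ${\pos}\subseteq{\ctx}$. In particular $M$ and $\force(\thunk(M))$, which satisfy the same formulas, are interchangeable in any context. We can now state the main result.

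\begin{theorem}\label{thm:main}
For every choice signature $\Sigma$, we have ${\pos}\subseteq{\fin}\subseteq{\ctx}$. Moreover:
\begin{enumerate}
\item ${\pos}={\fin}$ if and only if $\Sigma$ is concave.
\item ${\fin}={\ctx}$ if and only if $\Sigma$ is either stochastic and not convex, or Boolean and not demonic.
\item ${\pos}={\ctx}$ if and only if $\Sigma$ is either stochastic and demonic, or Boolean and affine. In all other cases, $\ctx$ is not the applicative similarity of any relator.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:sim}. We begin with a principle for bounding what a context can do with a thunk.

\begin{lemma}\label{lem:ind}
Let $M:C$ and $V=\thunk(\delta\cdot M)$, where $\delta$ is $1$ or some $\delta_n$. Suppose $G$ assigns a nonnegative real to each term $x:\U C\vdash P:\F1$, in such a way that
\begin{enumerate}
\item[(a)] $G(\ret(*))\geq1$, and $G(P)\geq G(P')$ whenever $P\rightsquigarrow P'$;
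\item[(b)] $G(S\{\op(P_i)_i\})\geq\den\op(G(S\{P_i\}))_i$;
\item[(c)] $G(S\{\force(x)\})\geq\delta\,G(S\{M\})$.
\end{enumerate}
Here stacks may contain $x$. Then $\Pr(P[V/x])\leq G(P)$ for all $P$.
\end{lemma}
\begin{proof}
We prove $\Pr_n(P[V/x])\leq G(P)$ by induction on $n$. The only free variable has a thunk type. So $P$ is $\ret(*)$, or has a reduct, or is $S\{\op(P_i)_i\}$, or is $S\{\force(x)\}$. The first three cases follow from (a) and (b). In the last case, \eqref{eq:damp} and the induction hypothesis give
\[
\Pr\nolimits_{n+1}(P[V/x])=\Pr\nolimits_n(S\{\delta\cdot M\}[V/x])\leq\delta\Pr\nolimits_n(S\{M\}[V/x])\leq\delta\,G(S\{M\})\leq G(P).\qedhere
\]
\end{proof}

The \emph{basic tests} are all the tests at value types, and the tests $M\mapsto\Pr S\{M\}$ at computation types. Let $d(P,Q)$ be the least $\eps\geq0$ such that $k(P)\leq k(Q)+\eps$ for all basic tests $k$. We write $P_n\uparrow P$ if $k(P_n)$ increases to $k(P)$ for every basic test $k$.

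\begin{lemma}[Context lemma]\label{lem:ctx}
\begin{enumerate}
\item If $d(M,N)=0$, then $\thunk(M)\ctx\thunk(N)$. Hence $P\ctx Q$ if and only if $d(P,Q)=0$, at every type.
\item If $\delta=\delta_n<1$, then $d(\thunk(\delta\cdot M),\thunk(\delta\cdot N))\leq\frac{\delta}{1-\delta}\,d(M,N)$.
\item If $M_n\uparrow M$, then $\thunk(M_n)\uparrow\thunk(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each item is an instance of Lemma~\ref{lem:ind}. Conditions (a) and (b) follow from Lemma~\ref{lem:E}(2) and the properties of choice functions, so we only check (c).

1. Take $\delta=1$ and $G(P)=\Pr(P[\thunk(N)/x])$. Then (c) is the hypothesis. For the second claim, replace $M$ and $N$ in a context by $\force(\thunk(M))$ and $\force(\thunk(N))$.

2. Put $\eps=d(M,N)$, $c=\delta\eps/(1-\delta)$, $W=\thunk(\delta\cdot N)$ and $G(P)=\Pr(P[W/x])+c$. Since $c=\delta(c+\eps)$,
\[
G(S\{\force(x)\})=\delta\Pr(S\{N\}[W/x])+c\geq\delta\big(\Pr(S\{M\}[W/x])-\eps\big)+c=\delta\,G(S\{M\}).
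\]

3. By item 1, the values $W_n=\thunk(M_n)$ form a $\ctx$-increasing sequence below $\thunk(M)$. Take $\delta=1$ and $G(P)=\sup_n\Pr(P[W_n/x])$. For every $m$,
\[
G(S\{\force(x)\})=\sup_n\Pr(S\{M_n\}[W_n/x])\geq\sup_{n\geq m}\Pr(S\{M_n\}[W_m/x])=\Pr(S\{M\}[W_m/x]).
\]
Taking the supremum over $m$ gives (c).
\end{proof}

\section{Soundness of the finitary logic}\label{sec:sound}

A finitary formula applies a function to finitely many arguments, all fixed in advance. A context can apply it to infinitely many arguments, including ones produced by the program under test. We bridge this gap by showing that, up to a small error, finitely many arguments suffice.

For $n\geq1$ we define terms $x:A\vdash p_n(x):\F A$ and operations $M\mapsto M^{(n)}$ on possibly open computations, by induction on types:
\[
\begin{array}{ll}
1: & p_n(x)=\ret(x)\\
\mathsf N: & p_n(x)=\mathsf{if}\ x<\overline n\ \mathsf{then}\ \ret(x)\ \mathsf{else}\ \Omega\\
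\sum_iA_i: & p_n(x)=\mathsf{pm}\ x\ \mathsf{as}\ \{(i,y).\ p_n(y)\too z.\,\ret(i,z)\}_i\\
A\times B: & p_n(x)=\mathsf{pm}\ x\ \mathsf{as}\ (y,y').\ p_n(y)\too z.\,p_n(y')\too z'.\,\ret(z,z')\\
\U C: & p_n(x)=\ret(\thunk(\delta_n\cdot\force(x)^{(n)}))\\
\F A: & M^{(n)}=M\too x.\,p_n(x)\\
A\to C: & M^{(n)}=\lambda x.\,p_n(x)\too y.\,(M\,y)^{(n)}\\
\prod_iC_i: & M^{(n)}=\langle(M\,i)^{(n)}\rangle_i.
\end{array}
\]
The computation $p_n(V)$ meets no effect operator. It either diverges or returns a value, which we call $V^{(n)}$. If it diverges, we say that $V^{(n)}$ is undefined and put $k(V^{(n)})=0$ for all tests $k$. The notations $d$ and $\uparrow$ extend accordingly. At the types $\F A$ and $A\to C$ we have
\begin{align}
\Pr S\{M^{(n)}\}&=\E(M,V\mapsto k(V^{(n)}))\quad\text{where }k(V)=\Pr S\{\ret(V)\},\label{eq:projF}\\
\Pr S\{M^{(n)}\,V\}&=\Pr S\{(M\,V^{(n)})^{(n)}\},\label{eq:projfun}
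\end{align}
with the right side of \eqref{eq:projfun} read as $0$ if $V^{(n)}$ is undefined. Note that the innermost frame of a stack from $A\to C$ to $\F1$ is an argument. Similarly, for $\prod_iC_i$ it is an index.

\begin{lemma}\label{lem:conv}
$P^{(n)}\uparrow P$ for every term $P$.
\end{lemma}
\begin{proof}
We use induction on the type. The types $1$ and $\mathsf N$ are clear. Sums and products of computation types reduce to their components.

For pairs, $k(V^{(m)},W^{(n)})$ is increasing in each of $m$ and $n$. Taking suprema one at a time gives $k(V,W)$, so this is also the supremum along $m=n$.

For $V=\thunk(M)$, the induction hypothesis and \eqref{eq:damp} give $\delta_n\cdot\force(V)^{(n)}\uparrow M$. Apply Lemma~\ref{lem:ctx}(3).

For $\F A$, use \eqref{eq:projF} with Lemma~\ref{lem:E}(1,3).

For $A\to C$, consider $\Pr S\{(M\,V^{(m)})^{(n)}\}$. It is increasing in $n$, with supremum $\Pr S\{M\,V^{(m)}\}$, by the hypothesis for $C$. Both expressions are tests applied to $V^{(m)}$. By the hypothesis for $A$ they are increasing in $m$, and the second has supremum $\Pr S\{M\,V\}$. Now use \eqref{eq:projfun}.
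\end{proof}

Call a formula \emph{sharp} if it only takes the values $0$ and $1$. For a set $\Phi$ of sharp formulas, let $\Phi(P)$ be the set of those that are true of $P$.

\begin{lemma}[Key lemma]\label{lem:key}
For every type, every $n\geq1$ and every $\eps>0$, there is a finite set $\Phi$ of sharp finitary formulas such that
\[
\Phi(P)\subseteq\Phi(Q)\quad\Longrightarrow\quad d(P^{(n)},Q^{(n)})\leq\eps.
\]
\end{lemma}
\begin{proof}
We fix $n$ and use induction on the type. We may assume $\eps<1$. Choose $\eta\leq\eps/3$ with $1/\eta$ an integer. Unless stated otherwise, $\Phi_A$ and $\Phi_C$ are the sets given by the induction hypothesis for the error $\eta$. Note that if $d(V^{(n)},W^{(n)})<1$ and $V^{(n)}$ is defined, then so is $W^{(n)}$, by the constant test $1$.

\emph{First-order constructors.} For $1$ take no formulas, and for $\mathsf N$ take $\{0\},\dots,\{n-1\}$. For a sum take all $(i,\phi)$ with $\phi\in\Phi_{A_i}\cup\{\kappa_1\}$. For $A\times B$ take $\pi_1\Phi_A\cup\pi_2\Phi_B$; replacing the components one at a time costs at most $2\eta$. For $\prod_iC_i$ take all $i\mapsto\phi$ with $\phi\in\Phi_{C_i}$.

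\emph{The type $\U C$.} Take all $\langle\phi\rangle$ with $\phi\in\Phi_C$. If $\Sigma$ is stochastic, choose $\Phi_C$ for the error $(1-\delta_n)\eps$ and apply Lemma~\ref{lem:ctx}(2). If $\Sigma$ is Boolean, a distance below $1$ is $0$, and Lemma~\ref{lem:ctx}(1) applies.

\emph{The type $\F A$.} Let $k$ be a test on $A$, and write $k_n(V)=k(V^{(n)})$. For $\Theta\subseteq\Phi_A$, let $c(\Theta)$ be
\[
\inf\{k_n(W)\mid\Theta\subseteq\Phi_A(W)\}
\]
rounded down to a multiple of $\eta$, where $\inf\emptyset=1$. Define
\[
\psi_k=\bigvee_{\Theta\subseteq\Phi_A}\Big(\kappa_{c(\Theta)}\wedge\bigwedge\Theta\Big).
\]
Clearly $\psi_k\leq k_n$. Taking $\Theta=\Phi_A(V)$, the induction hypothesis gives $\psi_k(V)\geq k_n(V)-2\eta$. As $k$ varies, only finitely many formulas $\psi_k$ arise. Let $\Phi$ consist of the formulas $\E(\psi_k)_{>j\eta}$ with $0\leq j\leq1/\eta$. If $\Phi(M)\subseteq\Phi(N)$, then $\E(M,\psi_k)\leq\E(N,\psi_k)+\eta$. Therefore
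\[
\E(M,k_n)\leq\E(M,\psi_k)+2\eta\leq\E(N,\psi_k)+3\eta\leq\E(N,k_n)+3\eta,
\]
and \eqref{eq:projF} gives the claim.

\emph{The type $A\to C$.} Choose a finite set $Z$ of values such that each $V:A$ has some $W\in Z$ with $\Phi_A(W)=\Phi_A(V)$. Let $\Phi$ consist of the formulas $W^{(n)}\mapsto\phi$, where $W\in Z$, $W^{(n)}$ is defined, and $\phi\in\Phi_C$. Suppose $\Phi(M)\subseteq\Phi(N)$, and take $V$ with representative $W$. By \eqref{eq:projfun} we may assume that $V^{(n)}$ is defined. Then so is $W^{(n)}$, and their distance in each direction is at most $\eta$. For every stack $S$,
\begin{align*}
\Pr S\{(M\,V^{(n)})^{(n)}\}&\leq\Pr S\{(M\,W^{(n)})^{(n)}\}+\eta\\
&\leq\Pr S\{(N\,W^{(n)})^{(n)}\}+2\eta\ \leq\ \Pr S\{(N\,V^{(n)})^{(n)}\}+3\eta.
\end{align*}
The outer steps apply a test to the argument. The middle step is the induction hypothesis for $C$.
\end{proof}

\begin{theorem}\label{thm:sound}
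For every choice signature, ${\fin}\subseteq{\ctx}$.
\end{theorem}
\begin{proof}
If $P\fin Q$, then Lemma~\ref{lem:key} gives $d(P^{(n)},Q^{(n)})=0$ for all $n$. By Lemma~\ref{lem:conv}, $d(P,Q)=0$. Lemma~\ref{lem:ctx}(1) now gives $P\ctx Q$.
\end{proof}

\section{Completeness of the finitary logic}\label{sec:complete}

\subsection{Extracting nondeterminism}

A finite tree with leaves in $\{x,y,z,\bot\}$ defines a function of $x,y,z$, with $\bot$ read as $0$. It also defines a term constructor, with $\bot$ read as $\Omega$.

\begin{lemma}\label{lem:extract}
If $\Sigma$ is not concave, there are $\rho\in(0,1)$ and a computable sequence of such trees $g_1,g_2,\dots$, each with an operator at its root, for which
\[
|g_N(x,y,z)-\max(x,y)|\leq\rho^Nz\qquad\text{whenever }0\leq x,y\leq z.
\]
If $\Sigma$ is not convex, the same holds with $\min$ in place of $\max$. If $\Sigma$ is also Boolean, the error is $0$.
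\end{lemma}
\begin{proof}
Let $\omega=\den\op$ have arity $r$. For a real function $f$ on words $w\in\{1,\dots,r\}^N$, let $\omega^N(f)$ be the value of the complete $\op$-tree of depth $N$ with leaves $f(w)$. This is a choice function of $f$. For $u\in\mathbb R^r$, put $\hat u(w)=u_{w_1}+\dots+u_{w_N}$. Homogeneity gives
\[
\omega^N(e^{\theta\hat u})=\omega(e^{\theta u})^N,\qquad \omega^N(-e^{-\theta\hat u})=-\big(-\omega(-e^{-\theta u})\big)^N.
\]
As $\theta\downarrow0$, nonexpansiveness gives
\[
\omega(e^{\theta u})=1+\theta\omega(u)+O(\theta^2),\qquad -\omega(-e^{-\theta u})=1-\theta\omega(u)+O(\theta^2).
\]
We also have $1-e^{-\theta\hat u}\leq[\hat u>0]\leq e^{\theta\hat u}$. So for each $u$ there is $\rho\in(0,1)$ such that, for all $N$,
\begin{equation}\label{eq:ld}
\omega(u)<0\implies\omega^N([\hat u>0])\leq\rho^N,\qquad \omega(u)>0\implies\omega^N([\hat u>0])\geq1-\rho^N.
\end{equation}

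Given rational vectors $a$ and $b$, let $g_N$ be the complete tree whose leaf $\ell(w)$ is
\[
\begin{array}{c|cc}
 & \hat b(w)>0 & \hat b(w)\leq0\\ \hline
\hat a(w)>0 & z & x\\
\hat a(w)\leq0 & y & \bot
\end{array}
\]
This tree is computable from $N$, whether or not $\omega$ is computable.

If $\omega$ is not concave, there are $a,b$ with $\omega(a+b)<\omega(a)+\omega(b)$. By adding constants and perturbing, we can take them rational with $\omega(a),\omega(b)>0>\omega(a+b)$. The leaves satisfy
\[
x[\hat a>0]\leq\ell,\qquad y[\hat b>0]\leq\ell,\qquad \ell\leq\max(x,y)+z[\hat a+\hat b>0].
\]
Applying $\omega^N$ and \eqref{eq:ld}, with the largest of the three constants $\rho$, gives the claim.

If $\omega$ is not convex, take rational $a,b$ with $\omega(a),\omega(b)<0<\omega(a+b)$, and use instead
\[
\ell\leq y+z[\hat a>0],\qquad \ell\leq x+z[\hat b>0],\qquad \min(x,y)[\hat a+\hat b>0]\leq\ell.
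\]

Finally, let $\Sigma$ be Boolean. On Boolean inputs the error is an integer below $1$, hence $0$. Both functions commute with thresholds by Lemma~\ref{lem:bool}, so they agree whenever $0\leq x,y\leq z$.
\end{proof}

\subsection{Formulas as limits of tests}

A \emph{test algebra} on a countable set $X$ is a set $\mathcal T$ of functions $X\to[0,1]$ that contains the constants $0$ and $1$, and is closed under pointwise products and under each $\den\op$. The tests of any type form a test algebra.

Let $\mathcal K$ be the closure of $\{ck\mid c>0,\ k\in\mathcal T\}$ under uniform limits. A bounded function $f:X\to[0,\infty)$ is \emph{approximable} if, for each finite $Y\subseteq X$ and each $\eps>0$, there is $f'\in\mathcal K$ with
\[
f'\leq f+\eps\ \text{ on }X,\qquad f'\geq f-\eps\ \text{ on }Y.
\]
Equivalently, $f$ is the pointwise limit of functions $c_mk_m\leq f+1/m$ with $k_m\in\mathcal T$. For such a sequence, Lemma~\ref{lem:E}(1,3) gives, for every tree $t$,
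\begin{equation}\label{eq:approx}
c_m\E(t,k_m)\leq\E(t,f)+1/m,\qquad c_m\E(t,k_m)\longrightarrow\E(t,f).
\end{equation}

\begin{lemma}\label{lem:dense}
Let $\Sigma$ be stochastic and not convex. In any test algebra, the approximable functions include the nonnegative constants, and are closed under $\min$, $\max$ and strict thresholds.
\end{lemma}
\begin{proof}
We first establish closure properties of $\mathcal K$. It contains the nonnegative constants, and is closed under scaling and products.

\emph{Operators.} The algebra $\mathcal T$ contains the constants $\delta_n$ and their powers. These are dense in $[0,1]$, since $\delta_n<1$ and $\delta_n\to1$. Given functions $c_ik_i$, put $c=\max_ic_i$. Each $(c_i/c)k_i$ is then a uniform limit of members of $\mathcal T$. By homogeneity and nonexpansiveness, $\mathcal K$ is closed under every $\den\op$.

\emph{Minima.} For $f,g\in\mathcal K$ and a constant $c\geq f,g$, Lemma~\ref{lem:extract} shows that $g_N(f,g,c)$ tends uniformly to $\min(f,g)$.

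\emph{Exponentials.} For $f\in\mathcal K$ and large $j$, \eqref{eq:coin} gives
\[
1+\frac fj=\frac1\lambda\Big(1\oplus\frac{\lambda f}{(1-\lambda)j}\Big)\in\mathcal K.
\]
Hence $e^f=\lim_j(1+f/j)^j$ belongs to $\mathcal K$.

\emph{Sums.} For $s\geq0$ and $a>0$ we have $ae^{s/a-1}\geq s$, and $ae^{s/a-1}\leq a$ when $s\leq a$. So if $f+g\leq J\eta$, then
\[
f+g\ \leq\ \min_{a\in\{\eta,2\eta,\dots,J\eta\}}\frac ae\,e^{f/a}e^{g/a}\ \leq\ f+g+\eta.
\]
Thus $\mathcal K$ is closed under sums.

It follows that the approximable functions are closed under minima, sums, scaling and uniform limits.

\emph{Thresholds.} Let $f$ be approximable, $a\geq0$ and $Y$ finite. Put $Y'=\{y\in Y\mid f(y)>a\}$. If $Y'$ is empty, the function $0$ approximates $[f>a]$ on $Y$. Otherwise write $\min_{Y'}f=a+3\gamma$, and choose $f'\in\mathcal K$ for $Y$ and $\gamma$. The function
\[
u=\frac{\min(f',a+2\gamma)}{a+2\gamma}\in\mathcal K
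\]
is at most $1$ everywhere, and equals $1$ on $Y'$. Where $f\leq a$, it is at most $(a+\gamma)/(a+2\gamma)$. So a high power of $u$ approximates $[f>a]$ as required.

\emph{Maxima.} The function $\max(f,g)$ is within $\eta$ of the finite sum
\[
\eta\sum_{j\geq1}\big[\,[f>j\eta]+[g>j\eta]>0\,\big],
\]
which is approximable by the preceding steps.
\end{proof}

\begin{theorem}\label{thm:complete}
If $\Sigma$ is stochastic and not convex, or Boolean and not demonic, then ${\ctx}\subseteq{\fin}$.
\end{theorem}
\begin{proof}
\emph{Stochastic and not convex.} We show by induction that every finitary formula is approximable by the tests of its type. It is then a pointwise limit of $\ctx$-monotone functions, and so is $\ctx$-monotone.

The connectives are covered by Lemma~\ref{lem:dense}, and $\{n\}$ is a test. The formulas $\pi_i\phi$, $\langle\phi\rangle$, $V\mapsto\phi$ and $i\mapsto\phi$ precompose $\phi$ with a destructor. So does $(i,\phi)$, which also extends it by zero. These operations send tests to tests, and hence preserve approximability. For $\E(\phi)$, let $c_mk_m$ approximate $\phi$, with $k_m$ given by the term $K_m$. Then $M\mapsto\E(M,k_m)=\Pr(M\too x.\,K_m)$ is a test, and \eqref{eq:approx} shows that $\E(\phi)$ is approximable.

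\emph{Boolean and not concave.} Tests now take values in $\{0,1\}$. They are closed under $\min$ by sequencing, and under $\max$ by Lemma~\ref{lem:extract} with $z=1$. The same induction shows that $[\phi>a]$ is a test for every finitary $\phi$ and every $a\geq0$. For the modality, use the equation $[\E(M,\phi)>a]=\E(M,[\phi>a])$, which follows from Lemma~\ref{lem:bool}. So $\phi$ is $\ctx$-monotone.

\emph{Boolean and affine.} Every operator is a projection, so $\E(M,-)$ is either zero or evaluation at some value $V$. Suppose the latter, and let $M\ctx N$. The constant test $1$ shows that $\E(N,-)$ is evaluation at some $W$, and the remaining tests show that $V\ctx W$. Lemma~\ref{lem:struct} gives ${\ctx}\subseteq{\pos}\subseteq{\fin}$.
\end{proof}

\section{Applicative similarity}\label{sec:sim}

\subsection{Counterexamples}

It remains to establish the strict inclusions. To rule out all relators at once, we use the following notion.

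\begin{definition}
An \emph{obstruction} consists of trees $s,t\in TX$ and two maps $f,f'$ from $X$ to values, possibly of different types, such that:
\begin{enumerate}
\item $f(x)\ctx f(y)$ if and only if $f'(x)\ctx f'(y)$;
\item $Tf(s)$, $Tf(t)$, $Tf'(s)$ and $Tf'(t)$ are the trees of computations $M$, $N$, $M'$ and $N'$;
\item $M\ctx N$ and $M'\not\ctx N'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:obs}
If there is an obstruction, then $\ctx$ is not the applicative similarity of any relator.
\end{lemma}
\begin{proof}
Suppose $\ctx$ is $\Gamma$-similarity. By maximality, $M\ctx N$ holds exactly when $|M|\mathrel{\Gamma(\ctx)}|N|$. Let $R$ be the preorder on $X$ induced by both $f$ and $f'$. By \eqref{eq:rel}, each of $M\ctx N$ and $M'\ctx N'$ is equivalent to $s\mathrel{\Gamma R}t$, a contradiction.
\end{proof}

The first pair of programs is that of Crubill\'e and Dal Lago \cite[Section 5.4]{CD}. We show that convexity is all it needs.

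\begin{proposition}\label{prop:convex}
If $\Sigma$ is stochastic and convex, then ${\fin}\neq{\ctx}$ and there is an obstruction.
\end{proposition}
\begin{proof}
Put $v_\delta=\thunk(\delta\cdot\ret(*))$ and $v_0=\thunk(\Omega)$. By Lemma~\ref{lem:ctx}(1), these values are ordered as their subscripts are. Recall that $\delta_1=\lambda$, and let
\[
M=\ret(v_\lambda),\qquad N=\ret(v_1)\oplus\ret(v_0).
\]
Apply Lemma~\ref{lem:ind} to $v_\lambda$, with $G(P)=\lambda\Pr(P[v_1/x])+(1-\lambda)\Pr(P[v_0/x])$. Condition (a) is clear, and (b) is convexity. For (c), $v_0\ctx v_1$ gives
\[
G(S\{\force(x)\})=\lambda\Pr(S\{\ret(*)\}[v_1/x])\geq\lambda\,G(S\{\ret(*)\}).
\]
So every test satisfies $k(v_\lambda)\leq\lambda k(v_1)+(1-\lambda)k(v_0)=\E(N,k)$. By \eqref{eq:seq} and Lemma~\ref{lem:ctx}(1), $M\ctx N$. However, the formula $\E(\langle\E(\kappa_1)\rangle_{>0})$ has value $1$ at $M$ and $\lambda$ at $N$.

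For the obstruction, replace $v_\lambda$ by $v_{\delta_2}$. The three values still form a strict chain. Forcing the returned thunk now gives $\delta_2>\lambda$ for $M'$, and $\lambda$ for $N'$.
\end{proof}

This example shows how demonic choice helps. Take $\oplus=\por$, and add $\nor$ interpreted by $\min$. The context $(-)\too x.\,\nor(\force(x),\por(\ret(*),\Omega))$ then gives $\frac12$ for $M$ and $\frac14$ for $N$.

The second example is the familiar undefinability of parallel disjunction \cite{Plo}.

\begin{proposition}\label{prop:demonic}
If $\Sigma$ is Boolean and demonic, then ${\fin}\neq{\ctx}$ and there is an obstruction.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:bool} all operators are minima, and a binary minimum $\sqcap$ is definable. Put
\[
v_0=\thunk\langle\Omega,\Omega\rangle,\qquad v_1=\thunk\langle\ret(*),\Omega\rangle,\qquad v_2=\thunk\langle\Omega,\ret(*)\rangle.
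\]
We claim that $\min(\Pr_n(P[v_1/x]),\Pr_n(P[v_2/x]))\leq\Pr(P[v_0/x])$. Use induction on $n$, with the four cases of Lemma~\ref{lem:ind}. The operator case holds because minima commute. If $P=S\{\force(x)\}$, the innermost frame of $S$ selects a component, so one of the two terms on the left diverges.

Hence $M=\ret(v_1)\sqcap\ret(v_2)$ and $N=\ret(v_0)$ satisfy $M\ctx N$. But the formula $\E(\langle1\mapsto\E(\kappa_1)\rangle\vee\langle2\mapsto\E(\kappa_1)\rangle)$ has value $1$ at $M$ and $0$ at $N$.

For the obstruction, replace $v_0,v_1,v_2$ by $\thunk(\Omega)$, $\thunk(\ret(\overline1))$ and $\thunk(\ret(\overline2))$. Both triples consist of a least element and two incomparable ones. Forcing the returned thunk and discarding its result gives $1$ for $M'$ and $0$ for $N'$.
\end{proof}

The third example follows Lassen \cite{Las} in comparing a function with a choice among its finite approximants. Lemma~\ref{lem:extract} supplies the choice.

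\begin{proposition}\label{prop:nonconcave}
If $\Sigma$ is not concave, then ${\pos}\neq{\fin}$ and there is an obstruction.
\end{proposition}
\begin{proof}
Let $X=\{1,2,\dots\}\cup\{\infty\}$. Take the trees $g_N$ approximating $\max$, and define $t_m\in TX$ corecursively by
\[
t_m=g_{m+c}(m,\,t_{m+1},\,\infty)\qquad(m\geq1).
\]
Let $\eps_m$ be the error bound of $g_{m+c}$, and $\eps=\sum_m\eps_m$. In the stochastic case, choose $c$ so large that $\eps<\min(\lambda,1-\lambda)$. In the Boolean case take $c=0$; then $\eps=0$. In both cases $\eps<\delta_1\leq1-\eps$.

For $m\in X$, let $v_m:\U(\mathsf N\to\F1)$ be an effect-free function that returns on the arguments $n$ with $1\leq n\leq m$, and diverges on all others. For finite $m$ we obtain $v_m$ by substituting $\overline m$ into one fixed term. Since the $g_N$ are computable, recursion gives a computation $N$ whose tree is $t_1$ with each leaf $m$ replaced by $v_m$. Put $M=\delta_1\cdot\ret(v_\infty)$.

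We first show $M\fin N$. It suffices to compare $\E(M,\psi)$ and $\E(N,\psi)$ for finitary $\psi$. Put $a=\psi(v_\infty)$. Then $\psi(v_m)\leq a$ for all $m$. Equality holds for large $m$, because $\psi$ mentions finitely many arguments. The numbers $u_m=\E(t_m,j\mapsto\psi(v_j))$ are at most $a$, so
\[
u_m\geq\max(\psi(v_m),u_{m+1})-\eps_ma.
\]
Descending from a large $m$ gives $\E(N,\psi)=u_1\geq(1-\eps)a\geq\delta_1a=\E(M,\psi)$. Thus $M\fin N$, and $M\ctx N$ by Theorem~\ref{thm:sound}.

Now let $h$ be the indicator function of $\infty$. We have $\E_{n+1}(t_m,h)\leq g_{m+c}(0,\E_n(t_{m+1},h),1)$. Induction on $n$ gives $\E_n(t_m,h)\leq\sum_{j\geq m}\eps_j$, and so $\E(t_1,h)\leq\eps<\delta_1$. The positive formula $\phi=\bigwedge_{n\geq1}\langle\overline n\mapsto\E(\kappa_1)\rangle$ satisfies $\phi(v_m)=h(m)$. Hence $\E(\phi)$ shows that $M\not\pos N$.

For the obstruction, replace $v_\infty$ by the function that returns on every argument, including $0$. The values still form a strict chain of the same order type. The test that applies a value to $\overline0$ now computes $h$, so $M'\not\ctx N'$.
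\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inclusion ${\pos}\subseteq{\fin}$ was noted in Section~\ref{sec:logic}, and ${\fin}\subseteq{\ctx}$ is Theorem~\ref{thm:sound}. Item 1 follows from Propositions~\ref{prop:concave} and~\ref{prop:nonconcave}. Item 2 follows from Theorem~\ref{thm:complete} and Propositions~\ref{prop:convex} and~\ref{prop:demonic}. Together they give the equivalence in item 3. Every remaining signature is non-concave, or stochastic and convex, or Boolean and demonic. So it has an obstruction, and Lemma~\ref{lem:obs} applies.
\end{proof}

\subsection{Adding global store}

The richest combination of choice and state in \cite{V} has the operators $\por$ and $\nor$, with lookup and update for a set $L$ of locations. Truth values are functions from stores $\sigma\in\mathbb N^L$ to $[0,1]$, and the pessimistic modality is $\mathsf{EG}_\Box$. Theorem~\ref{thm:V} holds in that setting too \cite{V}. The contextual preorder now compares the termination values $\Pr(P)(\sigma)$ at every initial store.

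\begin{theorem}
If $L$ is finite, the positive logic with the modality $\mathsf{EG}_\Box$ is fully abstract: ${\pos}={\ctx}$.
\end{theorem}
\begin{proof}
The inclusion ${\pos}\subseteq{\ctx}$ holds because $\pos$ is a precongruence. For the converse we use Lemma~\ref{lem:struct}, whose proof is unchanged. Let $M\ctx N$ at type $\F A$, fix an initial store, and let $h$ be a $\ctx$-monotone map from values to truth values.

Executing the store operations turns $|M|$ and $|N|$ into trees $t$ and $r$ over the set $X$ of pairs $(V,\sigma)$. An infinite run of store operations becomes $\bot$. These trees use only the stochastic demonic signature $\{\por,\min\}$. Regarding $h$ as a function on $X$, we must show $\E(t,h)\leq\E(r,h)$.

Let $\mathcal T$ consist of the functions $(V,\sigma)\mapsto\Pr(K[V/x])(\sigma)$. This is a test algebra. To multiply two tests, save the finitely many locations, run the first test, restore the locations, and run the second. Since $M\ctx N$, we have $\E(t,k)\leq\E(r,k)$ for all $k\in\mathcal T$. By \eqref{eq:approx}, the same holds on the set $\mathcal G$ of approximable functions $X\to[0,1]$.

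Suppose $(V,\sigma)\leq_{\mathcal G}(W,\sigma')$. A test can compare the store with $\sigma$, so $\sigma=\sigma'$. A test can also begin by overwriting the store, so $V\ctx W$. Hence $h$ is $\leq_{\mathcal G}$-monotone, and Lemmas~\ref{lem:dense} and~\ref{lem:interp} finish the proof.
\end{proof}

\section{Discussions}\label{sec:disc}

We have determined, for every choice signature, how similarity, the finitary logic and the contextual preorder are related. The two possible gaps have different causes. The gap between $\pos$ and $\fin$ comes from angelic behaviour, which can select among infinitely many approximants. The gap between $\fin$ and $\ctx$ appears when contexts cannot express a connective: thresholds in the stochastic convex case, and disjunction in the Boolean demonic case.

For equivalences, the stochastic demonic case shows that mutual similarity is contextual equivalence. Bisimilarity can still be finer. With $v_0$ and $v_1$ as in Proposition~\ref{prop:convex}, the programs $\ret(v_0)$ and $\nor(\ret(v_0),\ret(v_1))$ are mutually similar under $\E_\Box$. They are separated by $\E_\Box(\neg\langle\E_\Box(\kappa_1)\rangle)$, which uses negation. This reverses the situation for probability alone, where bisimilarity is fully abstract and similarity is not \cite{CD}.

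Our classification assigns one choice function to each operator. The neutral reading of nondeterminism instead observes a single operator through both $\E_\Box$ and $\E_\lozenge$. Full abstraction fails there. For the programs of Proposition~\ref{prop:convex}, $\nor(\Omega,M)$ is contextually below $\nor(\Omega,N)$ under both observations, while the same formula, written with $\E_\lozenge$, separates them.

Several questions remain. In the three entries where ${\fin}\neq{\ctx}$, we give no logical characterisation of the contextual preorder. The obstructions show that one would have to use more information about returned values than their order. Cost and input/output are not choice operators, and are not covered. Finally, Section~\ref{sec:sound} argues by induction on types, so an extension to recursive types would need a further argument there. The completeness proofs use only induction on formulas.

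\begin{thebibliography}{99}
\bibitem{Abr} S. Abramsky. The lazy lambda calculus. In \emph{Research Topics in Functional Programming}. Addison-Wesley, 1990.
\bibitem{AB} A. Aguirre and L. Birkedal. Step-indexed logical relations for countable nondeterminism and probabilistic choice. \emph{POPL}, 2023.
\bibitem{AGH} M. Akian, S. Gaubert and A. Hochart. Minimax representation of nonexpansive functions and application to zero-sum recursive games. arXiv:1605.04518.
\bibitem{CD} R. Crubill\'e and U. Dal Lago. On probabilistic applicative bisimulation and call-by-value $\lambda$-calculi. \emph{ESOP}, 2014. Long version: arXiv:1401.3766.
\bibitem{CDSV} R. Crubill\'e, U. Dal Lago, D. Sangiorgi and V. Vignudelli. On applicative similarity, sequentiality, and full abstraction. In \emph{Correct System Design}, LNCS. Springer, 2015.
\bibitem{DGL} U. Dal Lago, F. Gavazzo and P. B. Levy. Effectful applicative bisimilarity: monads, relators, and Howe's method. \emph{LICS}, 2017.
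\bibitem{Ehr} T. Ehrhard. Differentials and distances in probabilistic coherence spaces. arXiv:1902.04836.
\bibitem{GL15} J. Goubault-Larrecq. Full abstraction for non-deterministic and probabilistic extensions of PCF I: the angelic cases. \emph{J. Log. Algebr. Methods Program.} 84, 2015.
\bibitem{GL19} J. Goubault-Larrecq. A probabilistic and non-deterministic call-by-push-value language. \emph{LICS}, 2019. arXiv:1812.11573.
\bibitem{JSV} P. Johann, A. Simpson and J. Voigtl\"ander. A generic operational metatheory for algebraic effects. \emph{LICS}, 2010.
\bibitem{Las} S. B. Lassen. \emph{Relational Reasoning about Functions and Nondeterminism}. PhD thesis, University of Aarhus, 1998.
\bibitem{Levy} P. B. Levy. \emph{Call-By-Push-Value: A Functional/Imperative Synthesis}. Springer, 2004.
\bibitem{MST} I. A. Mason, S. F. Smith and C. L. Talcott. From operational semantics to domain theory. \emph{Inform. and Comput.} 128, 1996.
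\bibitem{MS} C. Matache and S. Staton. A sound and complete logic for algebraic effects. \emph{FoSSaCS}, 2019.
\bibitem{Mil} R. Milner. Fully abstract models of typed $\lambda$-calculi. \emph{Theoret. Comput. Sci.} 4, 1977.
\bibitem{Ong} C.-H. L. Ong. Non-determinism in a functional setting. \emph{LICS}, 1993.
\bibitem{Plo} G. D. Plotkin. LCF considered as a programming language. \emph{Theoret. Comput. Sci.} 5, 1977.
\bibitem{SV} A. Simpson and N. Voorneveld. Behavioural equivalence via modalities for algebraic effects. \emph{ACM TOPLAS} 42, 2020. arXiv:1904.08843.
\bibitem{V} N. Voorneveld. Quantitative logics for equivalence of effectful programs. \emph{MFPS}, 2019. arXiv:1904.11771.
\end{thebibliography}

\end{document}
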